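\documentclass[aps,twocolumn,amssymb]{revtex4}
\usepackage{amsmath}
\newcommand{\cl}{\mathcal C}
\newcommand{\Hc}{H_{\rm c}}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title{Universal equation for isolated $N$-body resonances at finite scattering length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The spectrum near an isolated (non-Efimov) $N$-body resonance is derived from the Schr\"odinger equation with finite-range potentials, for any $N$ and at large but finite scattering length $a$. Bound states, binding thresholds and resonance poles solve one equation: the detuning equals a polynomial in the energy and in $1/a$, plus a universal non-analytic function, plus an error of higher order. Two parameters suffice when the scaling exponent $s$ is below $1/2$. For $s>1/2$ the dependence on $1/a$ involves coefficients that the Hamiltonian at unitarity does not determine. For $s>1$ the width of the quasi-bound state is obtained with its universal dependence on $a$.
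\end{abstract}
\maketitle

When some pairs in a few-body system have an s wave scattering length $a$ much larger than the range of the forces, the low-energy states can become insensitive to the form of these forces \cite{Nai17}. At unitarity ($1/a=0$) the hyper-radial motion takes place in a potential $s^2/\rho^2$. An imaginary exponent $s$ gives the Efimov effect \cite{Efi73}. For real $s$ the potential is a barrier, and a shallow state appears only if the short-range forces are close to a critical strength. Such isolated resonances were discussed in Refs.~\cite{Wer06,Nis08}, and studied for two fermions and an impurity in Refs.~\cite{Saf13,Kar16}.

Their general theory is due to Pricoupenko \cite{Pri23,Pri24}. It represents the short-range physics by a log-derivative condition and has three parameters: $a$, an effective radius and a detuning. The spectrum was obtained for any $N$ at unitarity, and at finite $a$ for three particles, with a numerical test at $s=1/4$ \cite{Pri24b}. In effective field theory, Son, Stephanov and Yee found the width $\Gamma\propto E^s$ at unitarity \cite{Son22}, and Hongo and Son treated one resonant pair and a core at finite $a$ \cite{Hon22}. The related three-body production rates are also known away from unitarity \cite{Cho23,Bac26}. All these results start from an effective description. The threshold theorems for Schr\"odinger operators in Refs.~\cite{Kla80,Gri12,Ski23} do not give the spectrum at an $N$-body breakup threshold with resonant pairs. It thus remained to show that finite-range potentials obey a universal law at finite $a$, and to find which parameters enter it.

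This paper establishes four results: $(i)$ for any $N$, the spectrum of a finite-range model obeys Eq.~\eqref{eq:main}, with a proven error bound and with no assumed $N$-body boundary condition; $(ii)$ for $s<1/2$ only one $N$-body parameter survives; $(iii)$ for $s>1/2$, $N$-body parameters defined at unitarity cannot predict the dependence on $a$; $(iv)$ the same equation gives the binding threshold for $a<0$ and the poles on the second sheet, which extends the law $\Gamma\propto E^s$ to finite $a$. The proofs are in the supplemental material.

Consider $N\ge3$ particles, some of them possibly identical, in the center of mass frame, with $\hbar=1$. The mass-scaled Jacobi vector $x$ has dimension $d=3N-3$, length $\rho$ and direction $\Omega$, and the kinetic energy is $-\Delta$. A cluster $\cl$ is a set of at least two particles, with internal Jacobi vector $x^{\cl}$ of length $\rho_{\cl}$. Some pairs $p$ are resonant. Every other cluster, including the whole system, is called non-resonant. Resonant pairs are given the reduced mass $1/2$, so that $r_p\equiv\rho_p$ is their separation; other masses only multiply $1/a$ by a constant for each pair. With $\alpha=1/a$, the reference Hamiltonian is $H(\alpha)-gU$, where
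\begin{equation}
H(\alpha)=-\Delta+\sum_p v_{p,\alpha}(r_p)+\sum_{\cl\ \text{non-res.}}V_{\cl}(x^{\cl})
\end{equation}
and $U\ge0$ is an $N$-body potential. All potentials are real, bounded, and invariant under rotations, parity and exchange of identical particles. They vanish when the hyper-radius of their cluster exceeds a fixed length, taken as the unit. The potential $v_{p,\alpha}$ is analytic in $\alpha$, and its zero-energy solution $\varphi_\alpha$ equals $1/r-\alpha$ for $r>1$. The function $\varphi\equiv\varphi_0$ has no node.

The contact Hamiltonian $\Hc(\alpha)$ has no potential and no few-body parameter. It imposes only $\psi\propto1/r_p-\alpha$ as $r_p\to0$ (Sec.~A). At $\alpha=0$ it separates into hyper-angular channels with exponents $\nu$ \cite{Wer06}. Two assumptions are made for every non-resonant cluster, taken with its own statistics.

(H1) There is no Efimov effect: the lowest value of $\nu^2$ for the cluster is positive.

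(H2) At $\alpha=0$ the internal Hamiltonian of the cluster has neither a bound state nor a zero-energy resonance. Precisely, for each $R$ it is bounded below by $c\,\one_{\rho_{\cl}<R}$ for some $c>0$.

For the whole system, (H2) refers to $H(0)$, without the term $-gU$. It can always be arranged by adding a repulsive $N$-body potential to $H$ and compensating it in $gU$ (Sec.~B). For two fermions and an impurity, (H1) holds below the mass ratio $13.607$ \cite{Efi73,Cor15}, and (H2) for the two fermions is trivial if they do not interact. For larger systems (H1) remains a hypothesis; non-negativity of the contact energy is proved in several cases in Refs.~\cite{Mos17,Got26}.

Fix the angular momentum, its projection and the parity. Let $s$ be the lowest exponent in this sector, assumed non-degenerate, and $\Phi(\Omega)$ its normalized channel function. An isolated resonance is a coupling $g_c$ such that $1/g_c>0$ is a simple eigenvalue of $U^{1/2}H(0)^{-1}U^{1/2}$ in the sector. The detuning is $\epsilon=1/g-1/g_c$.

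The universal function is built from the contact model alone. At unitarity, a point source produces in imaginary time the state
\begin{equation}
\Psi_0(t)=2^{-s-\frac12}\,t^{-s-1}\rho^{s+1-\frac d2}e^{-\rho^2/4t}\,\Phi(\Omega).
\end{equation}
It is shown in Sec.~C that the limit
\begin{equation}
\Psi_\alpha(t)=\lim_{\tau\to0}e^{-(t-\tau)\Hc(\alpha)}\Psi_0(\tau)
\label{eq:source}
\end{equation}
exists and that $\|\Psi_\alpha(t/2)\|^2=t^{-s-1}k(\alpha\sqrt t)$, where $k$ is entire and $k(0)=\Gamma(s+1)$. Define
\begin{multline}
\Sigma(E,\alpha)={\rm f.p.}\!\int_0^{2t_0}e^{Et}\,\frac{k(\alpha\sqrt t)}{t^{s+1}}\,dt\\
+e^{2Et_0}\langle\Psi_\alpha(t_0),[\Hc(\alpha)-E]^{-1}\Psi_\alpha(t_0)\rangle .
\label{eq:Sigma}
\end{multline}
Here f.p.\ is Hadamard's finite part, which drops the divergent powers and the logarithm of the lower limit. The result does not depend on $t_0>0$. It scales as
\begin{equation}
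\Sigma(\lambda^2E,\lambda\alpha)=\lambda^{2s}\left[\Sigma(E,\alpha)-2\,p(E,\alpha)\ln\lambda\right],
\end{equation}
where $p$ is the coefficient of $1/t$ in the integrand and vanishes unless $2s$ is an integer. At unitarity, $\Sigma=-\pi(-E)^s/\sin\pi s$, which becomes $-E^s\ln(-E)+{\rm const}\times E^s$ for integer $s$.

Write $E=\lambda^2z$ and $\alpha=\lambda\beta$, with $\beta$ real and $\lambda\to0$. The pair $(z,\beta)$ ranges over a compact set of one of three kinds:

(a) $z$ is real and outside the spectrum of $\Hc(\beta)$ in the sector;

(b) $z\le0$ and $\beta\le0$;

(c) $z$ lies in a sufficiently thin complex neighborhood of a compact interval of $(0,\infty)$, and all functions are continued from the upper half-plane.

\emph{Theorem.} There are constants $A\ge0$ and $c_{jn}\in\mathbb R$, and for each such set an exponent $\theta>0$, with the following property. For small $\lambda$ and $\epsilon$, the energy $E$ is a bound state energy, the binding threshold [$E=0$ in (b)], or a resonance pole [case (c)] of $H(\alpha)-gU$ exactly when $\epsilon=\mathcal E(E,\alpha)$, where
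\begin{equation}
\mathcal E=\!\!\sum_{1\le2j+n\le2s}\!\!c_{jn}E^j\alpha^n+A^2\,\Sigma(E,\alpha)+O(\lambda^{2s+\theta}).
\label{eq:main}
\end{equation}

The form of Eq.~\eqref{eq:main}, counterterms plus a self-energy, is the one suggested by effective field theory \cite{Son22,Hon22}. At $\alpha=0$ it has the structure of the spectral equation of Ref.~\cite{Pri23}. The theorem shows that real potentials produce exactly these terms, although their range corrections can be much larger than $\lambda^{2s}$. The amplitude $A$ measures the coupling to the lowest channel, and $A>0$ is assumed in the discussion below. Section~F gives models with $A>0$ for every system obeying (H1).

For $s<1/2$ the polynomial is empty. In the limit, $Ea^2$ then depends only on the sign of $a$ and on $\epsilon|a|^{2s}/A^2$. This is a non-Efimov counterpart of Efimov's radial law, valid for any $N$.

For $s>1/2$ the term $c_{01}/a$ is present and exceeds the universal term $|a|^{-2s}$. It is not fixed by the physics at unitarity:

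\emph{Corollary.} Let $s>1/2$. The coefficients $c_{0n}$, $1\le n\le2s$, can be given arbitrary real values by changing only the way the pair potentials depend on $\alpha$, while keeping their scattering length equal to $1/\alpha$ and leaving $H(0)$ and $U$ unchanged.

Two models can therefore be identical at unitarity, have the same $a$, and have resonance positions that differ at order $1/a$. For $s>1/2$, the three-parameter description of Ref.~\cite{Pri23} can hold only if its detuning is allowed an independent dependence on $a$. For two fermions and an impurity in the p wave, $s>1/2$ means a mass ratio below $12.313$ \cite{Kar16}. At equal masses $s=1.7727$, and the polynomial consists of $\alpha$, $\alpha^2$, $E$, $\alpha^3$ and $E\alpha$.

Case (b) at $E=0$ gives the Borromean threshold for $a<0$. For non-integer $2s$ it reads
\begin{equation}
\epsilon=\sum_{1\le n<2s}\frac{c_{0n}}{a^n}+\frac{A^2\,\Sigma(0,-1)}{|a|^{2s}}+O(|a|^{-2s-\theta}).
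\end{equation}
The power $2s$ agrees with the three-body contact calculation of Ref.~\cite{Pri24b}.

For $s>1$ one has $c_{10}>0$. Let $E_r>0$ be small, with $\alpha/\sqrt{E_r}$ bounded, and let $\epsilon$ be the real part of the explicit terms of Eq.~\eqref{eq:main} at $E_r+i0$. There is then exactly one nearby pole, at $E_r-i\Gamma/2+O(E_r^{s+\theta/2})$, with
\begin{equation}
\Gamma=\frac{2\pi A^2}{c_{10}}\,E_r^{\,s}\;\mathcal W\!\left(\frac1{a\sqrt{E_r}}\right).
\label{eq:width}
\end{equation}
The function $\mathcal W(\beta)={\rm Im}\,\Sigma(1+i0,\beta)/\pi$ is universal and $\mathcal W(0)=1$. Equation~\eqref{eq:width} holds for both signs of $a$, so it includes the decay into dimers when $a>0$.

A simple illustration is three particles with a single resonant pair, as in Ref.~\cite{Hon22}. Then $s=1$, and Eq.~\eqref{eq:source} factorizes into a free Gaussian and the heat kernel of a half-line with a Robin condition. This gives $k(\beta)=1+\sqrt\pi\,\beta e^{\beta^2}{\rm erfc}(-\beta)$ and $p=E+2\alpha^2$.

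In summary, near an isolated resonance the short-range physics enters through one amplitude and one polynomial, whose degree is set by $s$. The proof follows the evolution in imaginary time under repeated dilations, as is done for parabolic equations \cite{Bri94,Kre10}. The range shrinks at each step, so its effects are summable and only renormalize the amplitude. The theorem has limits. It assumes potentials of bounded support and no deep dimers. It does not cover, for $a>0$, the negative energies that belong to the spectrum of $\Hc$. The exponent $\theta$ is not optimized, and $k$ is not given in closed form in general.

\onecolumngrid
\section*{Supplemental material}

Below, $C$ and $c$ are positive constants and $\theta$ is a positive exponent that may decrease from line to line. They may depend on fixed bounds for the rescaled variables. Wave functions have the statistics of the system unless stated otherwise.

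\section*{A- Localization and definition of the contact model}

Let $\delta(x)$ be the smallest $\rho_{\cl}$ among the non-resonant clusters. It is homogeneous and Lipschitz, and $\delta\le\rho$. For small $c_0$, two resonant pairs with $r_p<c_0\delta$ cannot share a particle, since the resulting triple would have a hyper-radius below $\delta$. Let $\vartheta_p$ be a smooth function of $r_p/\delta$, equal to $\pi/2$ below $c_0/2$ and to $0$ above $c_0$. For each set $M$ of resonant pairs put
\begin{equation}
\chi_M=\prod_{p\in M}\sin\vartheta_p\prod_{p\notin M}\cos\vartheta_p ,\qquad
\sum_M\chi_M^2=1,\qquad|\nabla\chi_M|\le C/\delta .
\end{equation}
The function $\chi_M$ vanishes unless the pairs in $M$ are disjoint. On its support, $r_p\ge c_0\delta/2$ for $p\notin M$. Exchanges of identical particles permute the $\chi_M$.

For $0<b\le1$, let $H_b(\alpha)$ be the model shrunk to the range $b$ at fixed scattering length. Its potentials are $b^{-2}v_{p,b\alpha}(r_p/b)$ and $b^{-2}V_{\cl}(x^{\cl}/b)$, so $H_1=H$. The index $b=0$ will denote $\Hc$. Let $H_b^M(\alpha)$ keep only the interactions of the disjoint pairs in $M$, which for $b=0$ are the standard point interactions \cite{Alb88}. It acts on all of $L^2$ and is a sum of commuting two-body operators and a free Laplacian. The quadratic forms at $\alpha=0$ are denoted $Q_b$ and $Q_b^M$. One has
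\begin{equation}
Q_b^M[Jw]=\int J^2|\nabla w|^2,\qquad J=\prod_{p\in M}\frac{\varphi(r_p/b)}b\quad(b>0),\qquad J=\prod_{p\in M}\frac1{r_p}\quad(b=0).
\label{eq:gs}
\end{equation}
For $b=0$, a finite $\alpha$ adds $-4\pi\alpha\sum_{p\in M}\int|\lim_{r_p\to0}r_p\psi|^2$. For bounded real Lipschitz $\omega$, all these forms obey
\begin{equation}
{\rm Re}\,Q(\omega^2\psi,\psi)=Q[\omega\psi]-\|\psi\nabla\omega\|^2 .
\label{eq:ims}
\end{equation}
Summed over a partition of unity, this is the IMS formula \cite{Cyc87}. With exponential weights it gives Gaussian off-diagonal bounds for the heat semigroup. For a non-negative operator $h$, these bounds imply that $\cos(t\sqrt h)$ enlarges supports by at most $|t|$ \cite{Sik04}.

The contact model is defined by
\begin{equation}
Q_0[\psi]=\sum_M\left(Q_0^M[\chi_M\psi]-\|\psi\nabla\chi_M\|^2\right),
\label{eq:Q0}
\end{equation}
for $\psi/\delta\in L^2$ and $\chi_M\psi$ in the domain of $Q_0^M$. At finite $\alpha$ the same formula gives $Q_0-\alpha Q'$ with $Q'\ge0$. By the IMS formula, $Q_0$ obeys Eq.~\eqref{eq:ims}, and it agrees with $Q_0^M$ wherever only the pairs of $M$ can meet. Functions supported away from $\delta=0$ are dense in the domain, as one sees with a cutoff in $\delta$. This is therefore the usual zero-range model without few-body parameter.

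Since $\chi_M$ and $J$ are homogeneous,
\begin{equation}
Q_0[\rho^{1-d/2}F]=\int_0^\infty\left(\|\partial_\rho F\|^2+\rho^{-2}q[F]\right)\rho\,d\rho ,
\label{eq:sep}
\end{equation}
where $q$ is a form on the unit sphere. Assumption (H1) means $\inf q>0$ for each non-resonant cluster. Section~B shows that $Q_0\ge c\,\delta^{-2}$, so $Q_0$ is closed by Eq.~\eqref{eq:Q0}. A bound on $q$ then makes the weight of a function near $\delta=0$, and near $r_p=0$, uniformly small. Rellich's theorem applies elsewhere. Hence $q$ has a discrete spectrum $\{\nu^2\}$.

\section*{B- Convergence to the contact model}

\emph{Proposition 1.} There is $\alpha_0>0$ such that, for $0\le b\le1$ and $b|\alpha|\le\alpha_0$,
\begin{align}
&Q_b[\psi]\ge c\,\|\psi/(b+\delta)\|^2,\label{eq:hardy}\\
&\|\one_{r_p<R}\,\psi\|^2\le CR\left(L\,Q_1[\psi]+\|\psi\|^2/L\right)&&(R,L\ge1),\label{eq:trace}\\
&|\langle\psi,[H_b(\alpha)-H_b(0)]\psi\rangle|\le\tfrac12Q_b[\psi]+C|\alpha|^2\|\psi\|^2&&(\alpha\text{ complex}),\label{eq:rel}\\
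&H_b(\alpha)\ge\tfrac12H_b(0)&&(\alpha\le0),\label{eq:neg}\\
&\|[H_b(\alpha)+\kappa_0^2]^{-1}-[H_0(\alpha)+\kappa_0^2]^{-1}\|\le Cb^\theta&&(\alpha\text{ real and bounded}),\label{eq:conv}
\end{align}
where $\kappa_0$ is a large constant.

\emph{Step 1: a single pair.} Write $\psi=\varphi w$. The weight $r^2\varphi^2$ is comparable to $\min(r^2,1)$. For $r<1$ one has $|w(r)-w(1)|^2\le r^{-1}\int_0^1|\partial_rw|^2r^2dr$. With the one-dimensional Sobolev inequality on $r\ge1$, this gives along each ray
\begin{equation}
\sup_r\,r^2|\psi|^2\le C\int_0^\infty\left(L\varphi^2|\partial_rw|^2+|\psi|^2/L\right)r^2dr ,
\end{equation}
which proves Eq.~\eqref{eq:trace} for one pair. Taking $L\sim1/|\alpha|$ and rescaling gives Eq.~\eqref{eq:rel} for one pair.

Green's formula gives $\int(v_\alpha-v_0)\varphi\varphi_\alpha=-4\pi\alpha$. Let $\bar w$ be the mean of $w$ on the unit ball. By Poincar\'e's inequality,
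\[
\int(v_\alpha-v_0)|\psi|^2=\alpha\left[-(4\pi+O(\alpha))|\bar w|^2+O\!\left(|\bar w|\,\|\varphi\nabla w\|+\|\varphi\nabla w\|^2\right)\right].
\]
For small $\alpha<0$ this is at least $-C|\alpha|\,\|\varphi\nabla w\|^2$.

Next let $h_b$ be the two-body operator and $\psi=(h_0+\kappa_0^2)^{-1}f$. Near the origin $\psi=\xi(1/r-\alpha)+\psi'$, with $\psi'(0)=0$ and $|\xi|+\|\psi'\|_{H^2}\le C\|f\|$ \cite{Alb88}. By Sobolev's inequalities, $|\psi'|\le Cr^{1/2}\|f\|$ and $\|\one_{r<2b}\nabla\psi'\|\le Cb\|f\|$. Replace $1/r-\alpha$ by the zero-energy solution of $h_b$, and multiply $\psi'$ by a cutoff rising from $0$ at $r=b$ to $1$ at $r=2b$. The new function $\psi_b$ satisfies $\|\psi_b-\psi\|\le Cb^{1/2}\|f\|$. The residual $(h_b+\kappa_0^2)\psi_b-f$ is supported in $r\le2b$ and has norm at most $C\|f\|$. The rescaled Eq.~\eqref{eq:trace} gives $\|(h_b+\kappa_0^2)^{-1}\one_{r<2b}\|\le Cb^{1/2}$. Hence the two resolvents differ by $O(b^{1/2})$.

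By a contour integral, the semigroups of $h_b+\kappa_0^2$ and $h_0+\kappa_0^2$ differ by at most $Ce^{-ct}\min(1,b^{1/2}/t)$. The semigroup of $H_b^M$ is a tensor product. Integrating over $t$, with a larger $\kappa_0$, gives
\begin{equation}
\|[H_b^M(\alpha)+\kappa_0^2]^{-1}-[H_0^M(\alpha)+\kappa_0^2]^{-1}\|\le Cb^{1/3}.
\label{eq:convM}
\end{equation}

\emph{Step 2: Eq.~\eqref{eq:hardy} implies Eqs.~(\ref{eq:trace}--\ref{eq:neg}).} Take $b=1$. Choose $\chi_{\rm in}^2+\chi_{\rm out}^2=1$, depending on $\delta/R$, with $\chi_{\rm out}=0$ for $\delta<C_0R$ and $\chi_{\rm in}=0$ for $\delta>2C_0R$. Put $\psi_{\rm in}=\chi_{\rm in}\psi$ and $\psi_M=\chi_M\chi_{\rm out}\psi$. For large $C_0$, the support of $\psi_M$ has $r_p>R$ for all $p\notin M$. The IMS formula and Eq.~\eqref{eq:hardy} give
\begin{equation}
Q_1[\psi_{\rm in}]+\sum_MQ_1^M[\psi_M]\le CQ_1[\psi],\qquad\|\psi_{\rm in}\|^2\le CR^2Q_1[\psi],
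\label{eq:loc}
\end{equation}
and every term is non-negative. Applying Step 1 to each $\psi_M$ proves Eq.~\eqref{eq:trace} for $L\ge R$. For $L<R$ it is trivial. The same splitting gives $H(\alpha)\ge(1-C|\alpha|)H(0)$ for small $\alpha<0$. Equations~\eqref{eq:rel} and \eqref{eq:neg} follow as in Step 1 and by rescaling. For $b=0$ they follow from Eq.~\eqref{eq:Q0} and the one-dimensional Sobolev inequality.

\emph{Step 3: Eq.~\eqref{eq:hardy} implies Eq.~\eqref{eq:conv}.} A tilde denotes the shift by $\kappa_0^2$. Let $\eta\gg b$ be a small length and $\varrho=\min(1,\eta+\delta)$. Then $\tilde H_b\ge c\varrho^{-2}$, and the same holds for $\tilde H_0$. Following Agmon \cite{Agm82}, apply Eq.~\eqref{eq:ims} to $\psi=\tilde H_b^{-1}f$ with $\omega=\varrho^{-\sigma}$, where $0<\sigma\le1$ and $\sigma^2<c$. This gives $(c-\sigma^2)\|\omega\psi/\varrho\|^2\le\|f\|\,\|\omega\psi/\varrho\|$. Therefore
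\begin{equation}
\|\one_{\delta<\eta}\tilde H_b^{-1}\|+\|\one_{\delta<\eta}\tilde H_0^{-1}\|\le C\eta^{1+\sigma}.
\label{eq:agmon}
\end{equation}

Now let $f$ be supported in $\delta\ge\eta$. Within a distance $c\eta$ of the support of $\chi_M^2f$, the operators $H_b$ and $H_b^M$ coincide. Finite propagation speed then gives, for $|t|<c\eta$,
\[
\cos\big(t\tilde H_b^{1/2}\big)f=\sum_M\cos\big(t(\tilde H_b^M)^{1/2}\big)\chi_M^2f .
\]
Indeed, the right-hand side has the correct statistics and initial data, and its smooth time averages solve the wave equation for $\tilde H_b$. The same holds for $b=0$. Put $X=(\tilde H_b+\kappa^2)^{-1}-(\tilde H_0+\kappa^2)^{-1}$ with $\kappa\ge1$, so that $\|X\|\le2\kappa^{-2}$. The formula $(h+\kappa^2)^{-1}=\kappa^{-1}\int_0^\infty e^{-\kappa t}\cos(t\sqrt h)\,dt$ and Eq.~\eqref{eq:convM} give
\begin{equation}
\|X\one_{\delta\ge\eta}\|\le C\left(e^{-c\kappa\eta}+b^{1/3}\right).
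\label{eq:good}
\end{equation}
Insert Eqs.~\eqref{eq:agmon} and \eqref{eq:good} into the identity $\tilde H_b^{-1}-\tilde H_0^{-1}=(1+\kappa^2\tilde H_0^{-1})X(1+\kappa^2\tilde H_b^{-1})$:
\begin{equation}
\|\tilde H_b^{-1}-\tilde H_0^{-1}\|\le C\kappa^{-2}(1+\kappa^2\eta^{1+\sigma})^2+C\kappa^4\left(e^{-c\kappa\eta}+b^{1/3}\right).
\end{equation}
The choice $\kappa=\eta^{-1-\sigma/2}$, $\eta=b^{1/40}$ proves Eq.~\eqref{eq:conv}.

Step 4 needs a variant at $\alpha=0$, in which $Y_b=Z\min(b^{-2},\rho^{-2})$ is added to $H_b$ and Eq.~\eqref{eq:hardy} is assumed only for $H_b+Y_b$. One then adds to $H_b^M$ and $H_0^M$ the same bounded potential $Z\max(\rho,\eta/2)^{-2}$. By the resolvent identity this multiplies $b^{1/3}$ by at most $C\eta^{-4}$. The same choice of $\kappa$ and $\eta$ still works.

\emph{Step 4: proof of Eq.~\eqref{eq:hardy}.} One argues by induction on the size of the cluster. For a non-resonant pair, the ordinary Hardy inequality gives $H(0)\ge c(1+r)^{-2}-C\one_{r<1}$, and (H2) removes the last term. The free case $b=0$ is Hardy's inequality itself.

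For $N\ge3$, use a partition of unity indexed by the splittings into two groups \cite{Cyc87}. It can be chosen homogeneous for $\rho\gg b$, invariant under exchanges within each group, and such that the two groups are at least $c\rho$ apart on each support. The groups then do not interact. The induction hypothesis applies to each of them, and a resonant pair is non-negative. The IMS formula gives, for $0\le b\le1$,
\begin{equation}
H_b(0)\ge c(b+\delta)^{-2}-Z(b+\rho)^{-2}.
\label{eq:almost}
\end{equation}
For $b=0$, (H1) and Eq.~\eqref{eq:sep} give $H_0(0)\ge s_0^2/\rho^2$, with $s_0^2=\inf q>0$. A convex combination with Eq.~\eqref{eq:almost} proves Eq.~\eqref{eq:hardy} for $b=0$.

By Eq.~\eqref{eq:almost}, the variant of Step 3 applies. Fix $\Lambda>1$ and add the bounded potential $-(Z+s_0^2)\rho^{-2}\one_{1<\rho<\Lambda}$ to $H_b+Y_b$. The limit operator is non-negative, so the bottom of the spectrum is at least $-o(1)$ as $b\to0$. Hence $H_b(0)\ge s_0^2/(2\rho^2)$ on functions supported in $1<\rho<\Lambda$, for small $b$. By scaling, $H(0)$ obeys this bound on every annulus of ratio $\Lambda$ far enough from the origin. A partition of unity in $\ln\rho$ costs $C/(\rho\ln\Lambda)^2$. For large $\Lambda$ and $R$ one finds $H(0)\ge c(1+\rho)^{-2}-C\one_{\rho<R}$, and then, with Eq.~\eqref{eq:almost},
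\begin{equation}
H(0)\ge c(1+\delta)^{-2}-C\one_{\rho<R}.
\label{eq:last}
\end{equation}
A convex combination with (H2) gives Eq.~\eqref{eq:hardy} for $b=1$, and scaling gives it for all $b>0$. Equation~\eqref{eq:last} also shows that adding $C\one_{\rho<R}$ enforces (H2). \hfill$\square$

\section*{C- Evolution in imaginary time}

From now on all operators are restricted to the chosen sector. Let $\|\psi\|_*=\|e^\rho\psi\|$ and $D_L\psi(x)=L^{d/2}\psi(Lx)$. Since $D_LH_b(\alpha)D_L^{-1}=L^{-2}H_{b/L}(L\alpha)$, the operators
\begin{equation}
S_{b,\alpha}(L)=L^{s+1}D_L\,e^{-(L^2-1)H_b(\alpha)}\qquad\text{satisfy}\qquad
S_{b,\alpha}(LL')=S_{b/L,L\alpha}(L')\,S_{b,\alpha}(L).
\label{eq:cocycle}
\end{equation}
In the next three steps, $L\ge2$ and all estimates are in the norm $\|\cdot\|_*$.

\emph{The fixed point.} In the channel $\nu$, with the measure $\rho'd\rho'$ and $t=L^2-1$, the kernel of $S_{0,0}(L)$ is
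\begin{equation}
\frac{L^{s+2}}{2t}\exp\left(-\frac{L^2\rho^2+\rho'^2}{4t}\right)I_\nu\!\left(\frac{L\rho\rho'}{2t}\right).
\end{equation}
Let $s'>s$ be the second exponent of the sector. For $\nu\ge s'$ one has $I_\nu(y)\le I_{s'}(y)\le Cy^{s'}e^y$. The kernel is then at most $CL^{s-s'}(\rho\rho')^{s'}e^{-(\rho-\rho'/L)^2/4}$. After multiplication by $e^{\rho-\rho'}$, its Hilbert--Schmidt norm is $O(L^{s-s'})$, uniformly in $\nu$. For $\nu=s$ the kernel is smooth in $1/L$, and its derivative has the same Gaussian bound up to a polynomial. It therefore tends to $(\rho\rho'/4)^se^{-\rho^2/4}/[2\Gamma(s+1)]$ with error $O(1/L)$. Thus
\begin{equation}
S_{0,0}(L)=\Pi+O(L^{-\theta}),
\label{eq:fixed}
\end{equation}
where $\Pi$ is a rank-one projector onto $\Theta_0\equiv\Psi_0(1)$. Moreover $S_{0,0}(L)\Theta_0=\Theta_0$.

\emph{Stability.} Suppose that $|\alpha|L$ is bounded and $b|\alpha|\le\alpha_0$. Complex $\alpha$ is allowed when $b>0$. Then
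\begin{equation}
S_{b,\alpha}(L)=O(1),\qquad S_{b,\alpha}(L)-S_{b,0}(L)=O(|\alpha|L),\qquad
S_{b,\alpha}(L)-S_{0,\alpha}(L)=O(b^\theta)\quad(\alpha\text{ real}).
\label{eq:stab}
\end{equation}
Take first $2\le L\le4$. Equations~\eqref{eq:ims} and \eqref{eq:rel} give $\|e^\rho e^{-tH_b(\alpha)}e^{-\rho}\|\le e^{Ct}$ \cite{Dav89}, which proves the first bound. The second follows for $b>0$ by Schwarz's lemma. For the third, Eq.~\eqref{eq:conv} shows that the semigroups differ by $O(b^\theta)$ without the weight. The dilation restores the weight, because $\|D_L\psi\|_*\le\|e^{\rho/2}\psi\|\le\|\psi\|^{1/2}\|\psi\|_*^{1/2}$. The second bound for $b=0$ follows by letting $b\to0$.

A general $L$ is a product of factors in $[2,4]$. Let $L_i\ge2^i$ be the partial products. In Eq.~\eqref{eq:cocycle}, the corresponding factor differs from its value at $b=\alpha=0$ by at most $C[(b/L_i)^\theta+|\alpha|L_i]$. These errors sum to $C(b^\theta+|\alpha|L)$. All products of consecutive unperturbed factors are bounded, by Eq.~\eqref{eq:fixed}. Expanding the full product therefore gives the first bound. Telescoping gives the other two.

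\emph{Proposition 2.} There are a nonzero bounded linear functional $\mathcal A$ and an entire vector function $\Theta_\beta$, the latter depending only on the contact model, such that for bounded complex $\beta$ and large $L$
\begin{equation}
S_{1,\beta/L}(L)f=\mathcal A(f)\,\Theta_\beta+O(L^{-\theta}\|f\|_*).
\label{eq:rg}
\end{equation}

\emph{Proof.} For $L_1\ge L^2$, Eqs.~(\ref{eq:cocycle}--\ref{eq:stab}) give $S_{1,0}(L_1)=\Pi S_{1,0}(L)+O(L^{-\theta})$. Hence $S_{1,0}(L)f$ converges at a power rate to a multiple $\mathcal A(f)\Theta_0$. For $H_b$ the same limit is $\Pi f+O(b^\theta)$. Taking $f$ of compact support and rescaling shows that $\mathcal A\ne0$.

For real $\beta$ one has $S_{0,\beta/LL'}(LL')\Theta_0=S_{0,\beta/L'}(L')[\Theta_0+O(1/L')]$. So $S_{0,\beta/L}(L)\Theta_0$ has a limit $\Theta_\beta$, reached with error $O(1/L)$. Finally,
\[
S_{1,\beta/L^2}(L^2)f=S_{1/L,\beta/L}(L)\,S_{1,\beta/L^2}(L)f=S_{0,\beta/L}(L)\,S_{1,0}(L)f+O(L^{-\theta}),
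\]
which proves Eq.~\eqref{eq:rg} for real $\beta$.

The left-hand side of Eq.~\eqref{eq:rg} is analytic and uniformly bounded on any fixed disk in $\beta$. The two-constants theorem \cite{Ran95} says that an analytic function bounded by $m_1$ on a part of the boundary of harmonic measure $\omega$, and by $m_2$ on the rest, is bounded by $m_1^\omega m_2^{1-\omega}$. Apply it in each half-disk to the difference between two values of $L$. This extends the convergence, at a power rate, to complex $\beta$. \hfill$\square$

By scaling, the limit in Eq.~\eqref{eq:source} is $\Psi_\alpha(t)=t^{-(s+1)/2}D_{\sqrt t}^{-1}\Theta_{\alpha\sqrt t}$. Hence $k(\beta)=2^{s+1}\langle\Theta_{\bar\beta/\sqrt2},\Theta_{\beta/\sqrt2}\rangle$ is entire. Now use Eq.~\eqref{eq:rg} on both sides of a matrix element, with $t=2(L^2-1)$. For large $t$ and bounded complex $\alpha\sqrt t$,
\begin{equation}
\langle f',e^{-tH(\alpha)}f\rangle=\overline{\mathcal A(f')}\mathcal A(f)\,\frac{k(\alpha\sqrt t)}{t^{s+1}}+O\!\left(t^{-s-1-\theta}\|f'\|_*\|f\|_*\right).
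\label{eq:heat}
\end{equation}

\section*{D- Proof of the theorem in cases (a) and (b)}

Let $B(E,\alpha)=U^{1/2}[H(\alpha)-E]^{-1}U^{1/2}$ and $K(t,\alpha)=U^{1/2}e^{-tH(\alpha)}U^{1/2}$. Define the vector $u$ by $\langle u,f\rangle=\mathcal A(U^{1/2}f)$. With $T=2(\lambda^{-2}-1)$ and $S=S_{1,\alpha}(1/\lambda)$, one has the exact splitting
\begin{equation}
B=\int_0^Te^{Et}K\,dt+\lambda^{2s}e^{ET}\,\mathcal T_\lambda(z),\qquad
\mathcal T_\lambda(z)=U^{1/2}S^\dagger[H_\lambda(\beta)-z]^{-1}S\,U^{1/2}.
\label{eq:split}
\end{equation}

\emph{Long times.} The claim is that
\begin{equation}
\mathcal T_\lambda(z)=|u\rangle\langle u|\;\langle\Theta_\beta,[\Hc(\beta)-z]^{-1}\Theta_\beta\rangle+O(\lambda^\theta).
\label{eq:tail}
\end{equation}
In case (a) this follows from Eqs.~\eqref{eq:conv} and \eqref{eq:rg}.

In case (b), Eqs.~\eqref{eq:hardy} and \eqref{eq:neg} give $H_b(\beta)\ge c(1+\rho)^{-2}$. Apply Eq.~\eqref{eq:ims} to $\psi=[H_b(\beta)+\kappa^2]^{-1}f$ with $\omega=(1+\rho)^\sigma$, truncated at large $\rho$, and $\sigma$ small:
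\[
(c-\sigma^2)\|(1+\rho)^{\sigma-1}\psi\|^2+\kappa^2\|(1+\rho)^\sigma\psi\|^2\le C\|f\|_*\|(1+\rho)^{\sigma-1}\psi\| .
\]
So the matrix elements of the resolvent are bounded in terms of $\|\cdot\|_*$, and H\"older's inequality gives $\|\psi\|\le C\kappa^{\sigma-1}\|f\|_*$. The derivative of the resolvent is its square. The matrix elements therefore vary by $O(\kappa^{2\sigma})$ on $-\kappa^2\le z\le0$, uniformly in $b$. For $z\le-\kappa^2$, the resolvents at $b=\lambda$ and $b=0$ differ by $O(\lambda^\theta\kappa^{-4})$. Taking $\kappa=\lambda^{\theta/8}$ proves Eq.~\eqref{eq:tail}.

\emph{Short times.} Put $K_{\rm c}=t^{-s-1}k(\alpha\sqrt t)$ and $K_{\rm r}=K-|u\rangle\langle u|K_{\rm c}\one_{t>1}$. Let $m=\lfloor2s\rfloor$, and decrease $\theta$ so that $2s+2\theta<m+1$. Consider $e^{\lambda'^2zt}K_{\rm r}(t,\lambda'\beta)$ as a function of a complex variable $\lambda'$. By Eq.~\eqref{eq:heat}, it is analytic and bounded by $C(1+t)^{-s-1-\theta}$ on the disk $|\lambda'|\le\min[c,4(1+t)^{-1/2}]$. This disk contains $|\lambda'|\le2\lambda$ when $t\le T$.

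By Cauchy's estimates, the Taylor term of order $n$, evaluated at $\lambda$, is at most $C\lambda^n(1+t)^{n/2-s-1-\theta}$. It is a combination of the monomials $E^j\alpha^{n-2j}$. For $n\le m$ its integral converges at infinity, and the part $t>T$ is $O(\lambda^{2s+2\theta})$. The remainder after order $m$ obeys the same bound with $n=m+1$, and its integral over $t<T$ is also $O(\lambda^{2s+2\theta})$. Thus $\int_0^Te^{Et}K_{\rm r}\,dt$ is a fixed polynomial in the monomials $E^j\alpha^n$ with $2j+n\le m$, up to $O(\lambda^{2s+2\theta})$.

It remains to add $\int_1^Te^{Et}K_{\rm c}\,dt$ to the contribution of Eq.~\eqref{eq:tail}. By Eq.~\eqref{eq:Sigma} with $t_0=\lambda^{-2}$, the sum is $\Sigma-{\rm f.p.}\!\int_0^1e^{Et}K_{\rm c}\,dt+O(\lambda^{2s+2})$. The last integral is entire in $(E,\alpha)$ and can be replaced by its Taylor polynomial. Hence, in operator norm,
\begin{equation}
B(E,\alpha)=\sum_{2j+n\le2s}B_{jn}E^j\alpha^n+\Sigma(E,\alpha)\,|u\rangle\langle u|+O(\lambda^{2s+\theta}).
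\label{eq:B}
\end{equation}
The $B_{jn}$ are bounded and self-adjoint. For $2j+n<2s$ they are $\int_0^\infty t^j\partial_\alpha^nK(t,0)\,dt/(j!\,n!)$, because the finite part of the integral of a pure power over $(0,\infty)$ vanishes.

\emph{The spectral equation.} The operator $B_{00}=U^{1/2}H(0)^{-1}U^{1/2}$ is compact, as a norm limit of compact operators. Let $\phi$ be its normalized eigenvector for $1/g_c$. For small $\lambda$, $B(E,\alpha)$ has exactly one eigenvalue near $1/g_c$; call it $1/g_c+\mathcal E(E,\alpha)$. By the Birman--Schwinger principle, $E$ is an eigenvalue of $H(\alpha)-gU$ exactly when $1/g$ equals this value. The binding threshold is the limit $E\to0^-$.

The eigenvalue of the polynomial part of Eq.~\eqref{eq:B} is analytic in $(E,\alpha)$, and its Taylor expansion defines the $c_{jn}$. The term in $\Sigma$ adds $A^2\Sigma$ with $A=|\langle u,\phi\rangle|$. The cross terms and the second-order terms are $O(\lambda^{2s+1}|\ln\lambda|+\lambda^{4s}\ln^2\lambda)$. This proves Eq.~\eqref{eq:main}.

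\section*{E- Continuation to the second sheet}

The poles in case (c) are those of the continuation of $U^{1/2}[H(\alpha)-gU-E]^{-1}U^{1/2}=B(1-gB)^{-1}$. It suffices to continue $B$ and to extend Eq.~\eqref{eq:tail}; the rest of Sec.~D holds for complex $z$. The tool is complex distortion along Graf's vector field \cite{Hun86,Gra90,Ger93}. A multiplier is added here to make it uniform at low energy.

\emph{The distortion.} For each decomposition $\mathcal D$ of the particles into groups, let $x_{\mathcal D}$ be the projection of $x$ on the centers of mass of the groups. Let $G$ be the gradient of a radial mollification of $\frac12\max_{\mathcal D}(|x_{\mathcal D}|^2+\nu_{\mathcal D})$. The constants $\nu_{\mathcal D}$ depend only on the number of groups and increase fast enough when groups merge. A maximizing decomposition then joins all particles that are close, and joins none if all are far apart. So $G$ has bounded derivatives and respects all the symmetries. Its component $G^{\cl}$ vanishes when $\rho_{\cl}\le2$, and $G(x)=x$ when all pair distances exceed some $R_1$.

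For small real $\zeta$, the map $F_\zeta(x)=x+\zeta G(x)$ is a diffeomorphism that leaves every potential unchanged. Define
\begin{equation}
(T_\zeta\psi)(x)=m_\zeta(x)\,\psi(F_\zeta x),\qquad m_\zeta(x)=\prod_p\frac{\varphi(r_p(x))}{\varphi(r_p(F_\zeta x))}.
\end{equation}
Each factor equals $1$ for $r_p\le2$ and $r_p(F_\zeta x)/r_p(x)$ otherwise. It is thus analytic in $\zeta$, equal to $1+O(\zeta)$, and has gradient $O(\zeta)/(1+r_p)$. In terms of $f=T_\zeta\psi$, the norm becomes $\int\mu_\zeta|f|^2$, with $\mu_\zeta=m_\zeta^{-2}\det DF_\zeta=1+O(\zeta)$. The form $Q_1[\psi]$ becomes a form $Q^\zeta[f]$ on $H^1$, analytic in $\zeta$. For small complex $\zeta$,
\begin{equation}
|Q^\zeta[f]-Q_1[f]|\le C|\zeta|\,Q_1[f].
\label{eq:sect}
\end{equation}
To prove this, split $f$ as in Eq.~\eqref{eq:loc} with $R=1$. The IMS errors of the two forms differ by $O(\zeta)\|f/(1+\delta)\|^2$. For $f_{\rm in}$ the difference is at most $C|\zeta|(\|\nabla f_{\rm in}\|^2+\|f_{\rm in}\|^2)$, which is controlled by Eq.~\eqref{eq:loc} since the potentials are bounded. For $f_M=Jw$, Eq.~\eqref{eq:gs} gives
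\[
Q^\zeta[f_M]=\int(J\circ F_\zeta)^2\;\big[DF_\zeta^{-\top}\nabla(\bar w/m')\big]\cdot\big[DF_\zeta^{-\top}\nabla(w/m')\big]\,\det DF_\zeta ,
\]
where $m'$ contains only the factors with $p\notin M$. On the support, $|\nabla m'|\le C|\zeta|/(1+\delta)$. The difference from $Q_1^M[f_M]$ is therefore at most $C|\zeta|\,(Q_1^M[f_M]+\|f_M/(1+\delta)\|^2)$. Equations~\eqref{eq:hardy} and \eqref{eq:loc} complete the proof of Eq.~\eqref{eq:sect}.

\emph{A uniform resolvent bound.} Rescale to the range $b=\lambda$, and let $T_{\zeta,b}$ be the rescaled map. By Eqs.~\eqref{eq:trace} and \eqref{eq:sect}, the operator $H_b^\zeta=T_{\zeta,b}H_b(\beta)T_{\zeta,b}^{-1}$ extends analytically to a fixed disk in $\zeta$. Its resolvent at a fixed large negative $z=-\kappa_0^2$ is bounded uniformly in $b$.

For real $\zeta$, $T_{\zeta,b}$ and its inverse agree with a constant multiple of $D_{1+\zeta}$ and its inverse, except where some pair distance is below $Cb$. By Eqs.~\eqref{eq:hardy} and \eqref{eq:trace}, the indicator of that region times $[H_b(\beta)+\kappa_0^2]^{-1}$ has norm $O(b^{1/2})$. With Eq.~\eqref{eq:conv}, $H_b^\zeta$ converges in the norm resolvent sense to the operator with form
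\begin{equation}
(1+\zeta)^{-2}Q_0-(1+\zeta)^{-1}\beta\,Q' .
\end{equation}
The two-constants theorem extends this convergence to complex $\zeta$, uniformly for bounded $\beta$.

Take $1+\zeta=e^{i\gamma}$ with small $\gamma>0$. Multiplied by $e^{i\gamma}$, the limit form is $e^{-i\gamma}Q_0-\beta Q'$, whose imaginary part is non-positive for either sign of $\beta$. Hence the half-plane $-\gamma<\arg z<\pi-\gamma$ lies in the resolvent set of the limit. So does a large arc joining it to the negative axis through ${\rm Im}\,z>0$, since the form is sectorial. On compact parts of these sets, the resolvent of $H_b^\zeta$ is uniformly bounded for small $b$.

The distortion is the identity on the support of $U$. Thus $B$ is unchanged when $H$ is distorted, first for real $\zeta$ and then by analyticity. It follows that $B$ continues analytically in $z$ to a fixed complex neighborhood of any compact interval of $(0,\infty)$, with $\|B\|\le C\lambda^{-2}$. By Eq.~\eqref{eq:split}, $\|\mathcal T_\lambda\|\le C\lambda^{-2s-2}$ there.

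\emph{Recovering the error bound.} For ${\rm Im}\,z>0$, Eq.~\eqref{eq:tail} holds with error $C\lambda^\theta({\rm Im}\,z)^{-2}$, by the resolvent identity. Let $\lambda/2\le\lambda'\le\lambda$. Then $\mathcal T_\lambda-\mathcal T_{\lambda'}$ is $O(\lambda^{\theta/2})$ on and above the line ${\rm Im}\,z=\lambda^{\theta/4}$. Apply the two-constants theorem in half-disks of fixed radius below this line. At depth $h$ under the center, the arc has harmonic measure at most $Ch$. The difference is therefore at most
\[
C\lambda^{(1-Ch)\theta/2-Ch(2s+2)}\le C\lambda^{\theta/4}
\]
for a small fixed $h$. Summing over dyadic values of $\lambda$ shows that $\mathcal T_\lambda$ converges at a power rate in a fixed neighborhood of the interval. Its limit continues the right-hand side of Eq.~\eqref{eq:tail}. Choosing any $U$ with $u\ne0$ shows that $\Sigma$ itself continues. This proves case (c).

For $s>1$, one has $c_{10}=\int_0^\infty t\,\langle\phi,K(t,0)\phi\rangle\,dt>0$. Take $\lambda^2=E_r$. On a disk $|E-E_r|\le hE_r$, Eq.~\eqref{eq:main} and Cauchy's estimates give
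\[
\mathcal E(E,\alpha)-\epsilon=\left[c_{10}+O(\lambda^\theta)\right](E-E_r)+iA^2\,{\rm Im}\,\Sigma(E_r+i0,\alpha)+O(\lambda^{2s+\theta}).
\]
By Rouch\'e's theorem there is exactly one zero in the disk. Solving for it gives Eq.~\eqref{eq:width}.

\section*{F- The non-universal constants}

\emph{Proof of the corollary.} Let $f=U^{1/2}\phi$ and $s>1/2$. Equation~\eqref{eq:heat} and the spectral theorem give $\|e^{-tH(0)}f\|^2\le Ct^{-s-1}$ and $Q_1[e^{-tH(0)}f]\le Ct^{-s-2}$ for $t\ge1$. Equation~\eqref{eq:trace} with $L=\sqrt t$ then gives
\begin{equation}
\|\one_{r_p<R}\,e^{-tH(0)}f\|\le CR^{1/2}\,t^{-s/2-3/4},
\label{eq:decay}
\end{equation}
which is integrable at infinity. So the zero-energy state $\psi_0=\int_0^\infty e^{-tH(0)}f\,dt$ is square integrable in each region $r_p<R$. It is nonzero, since $\langle f,\psi_0\rangle=1/g_c$. Split the time integral at a large time. The first part is in $L^2$, and the second is controlled by Eq.~\eqref{eq:decay}. This shows that $\|\one_{r_p<R}\psi_0\|^2=o(R)$ as $R\to\infty$.

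In contrast, $\int_{r<R}\varphi^2\sim4\pi R$. The distribution of $r_p$ in the state $\psi_0$ is therefore not proportional to $r^2\varphi^2$. Hence there is a bounded radial function $y$ of compact support such that $\int y\varphi^2=0$ but $\langle\psi_0,Y\psi_0\rangle\ne0$. Here $Y=\sum_py(r_p)$, summed over one class of pairs related by exchange.

Add $\tau\alpha^ny$ to the potential of these pairs, with $\tau$ real. The larger range does not affect the proofs. Since $\int y\varphi^2=0$, the inverse scattering length changes by $O(\alpha^{n+1})$ only, and a change of parameter of that order restores it. The operators $H(0)$ and $U$ are unchanged, and so are $g_c$ and $A$. By Duhamel's formula, the coefficient of $\alpha^n$ in $\langle\phi,K\phi\rangle$ changes by $-\tau\int_0^t\langle e^{-(t-t')H(0)}f,Ye^{-t'H(0)}f\rangle\,dt'$. This is absolutely integrable in $t$ by Eq.~\eqref{eq:decay}. Thus $c_{0n}$ changes by $-\tau\langle\psi_0,Y\psi_0\rangle$, while the coefficients of lower degree do not change. Treating $n=1,2,\dots$ in turn proves the corollary. \hfill$\square$

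\emph{Models with $A>0$.} Assume (H1) and take any resonant pair potentials of the kind described above. By Eq.~\eqref{eq:last}, (H2) can be enforced with repulsive cluster potentials, in order of increasing size. Use $H_b$ with small $b$ as the reference model, and take $U=\one_{1/2<\rho<1}$. By Eq.~\eqref{eq:stab}, $\|U^{1/2}e^{-tH_b(0)}U^{1/2}\|\le C(1+t)^{-s-1}$ uniformly in $b$. So $U^{1/2}H_b(0)^{-1}U^{1/2}$ converges in norm to its contact value.

In the channel $\nu$, the contact kernel is $[\min(\rho,\rho')/\max(\rho,\rho')]^\nu/(2\nu)$. It is positive and strictly decreasing in $\nu$. By the Perron--Frobenius theorem, the largest eigenvalue is simple, and its eigenvector has a positive radial function in the channel $s$. The projector $\Pi$ does not annihilate this vector. For small $b$, the first resonance of the sector is therefore simple and has $A>0$.

\end{document}
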